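# LOCALLY ADAPTIVE ESTIMATION OF EVOLUTIONARY SPECTRA BEYOND THE TIME–FREQUENCY RESOLUTION LIMIT

Claude

*Autonomous unpublished manuscript*

We study locally stationary processes whose spectrum jumps along unknown curves in the time–frequency plane. The uncertainty principle suggests that $T$ observations locate such a curve only to within $T^{-1/2}$. We show that this limit can be passed, and we find the true one. If the curves have smoothness $\gamma\ge1$ and the transfer function has smoothness $s>0$ between them, the minimax rate is $(\log T/T)^{\gamma/(\gamma+1)}+T^{-2s}$. We also determine the minimax rate for the spectrum itself, uniformly up to that distance from the curves. One estimator, computable in polynomial time, attains both rates without knowing $s$ or $\gamma$. The process need not be Gaussian or invertible.

**1. Introduction.** A stationary time series is a superposition of oscillations with uncorrelated random amplitudes. Priestley (1965) let these amplitudes change over time, and Dahlhaus (1997) rescaled time to make an asymptotic theory possible. The resulting *locally stationary processes* have the form

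$$X_{t,T}=\int_{-\pi}^{\pi}A(t/T,\omega)e^{i\omega t}\,dZ(\omega),\qquad t=0,\dots,T-1,\tag{1.1}$$

and $f=|A|^2$ is their *evolutionary spectrum*.

How finely one series resolves $f$ is a question as old as the model. Priestley's answer was an uncertainty principle. A window of $N$ observations blurs frequency by $1/N$ and rescaled time by $N/T$. A feature that moves obliquely through the plane, such as the border of a drifting frequency band, is therefore blurred by at least $T^{-1/2}$ for every $N$.

Adaptive methods let the data choose the shape of the time–frequency cell. Neumann and von Sachs (1997) use tensor product wavelets, and Donoho, Mallat and von Sachs (1998) select a local cosine basis. For an oblique edge, however, rectangular cells balance squared bias and variance at the order $T^{-1/2}$ [see Donoho (1999)]. Van Bellegem and von Sachs (2008), whose article is our starting point, admit sudden changes in the wavelet model of Nason, von Sachs and Kroisandt (2000). They select a time interval by the method of Lepski (1990), keeping frequency on a fixed dyadic scale. Van Delft and Eichler (2019) give an algorithm that adapts in both directions, for spectra that are smooth in frequency. Minimax theory is available for breaks in time [Casini and Perron (2021)], and a jump at a fixed frequency has been treated in parametric stationary models [Taniguchi (2008)].

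The closest result on curved edges that we know is due to Romero and Speckbacher (2022). In a related model, where the filter itself smooths the edge, they recover a binary time–frequency mask from a few independent replicates. Their error is confined to a strip whose width is of the order of one cell, which is $T^{-1/2}$ on our scale.

The main goal of this article is to find the resolution that can actually be achieved in (1.1). Let $A$ be $s$-Hölder between an unknown number of $\gamma$-Hölder curves $\omega=g_j(u)$, across which $f$ jumps. We prove that the minimax rates in uniform loss are

$$\varepsilon_T(s,\gamma)=\Big(\frac{\log T}{T}\Big)^{\gamma/(\gamma+1)}+T^{-2s},\qquad \rho_T(s)=\Big\{\Big(\frac{\log T}{T}\Big)^{1/2}+T^{-2s}\Big\}^{s/(s+1)}\tag{1.2}$$

for the curves and for the spectrum, respectively. Thus the rate $T^{-1/2}$ is beaten exactly when $\gamma>1$ and $s>1/4$. For $s\ge1/2$, one series gives the same rates as a noisy image of $f$ observed at $T$ random points [Korostelev and Tsybakov (1993)]. The terms $T^{-2s}$ have no counterpart for images. They arise because rough transfer functions with different moduli can generate almost the same process.

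Section 2 defines the model and explains where the information on an edge is stored. Section 3 studies a preliminary estimator at a fixed resolution. Section 4 chooses the resolution from the data, estimates the spectrum and treats breaks in time. Section 5 gives the lower bounds.

All proofs are in the appendices. The random error is controlled by the Hanson–Wright inequality. The main difficulty is the expectation. We use lags much longer than $\sqrt T$, where the covariance is no longer described to leading order by a stationary approximation.

**2. Locally stationary processes with edges.** We fix $M\ge1$, $0<\kappa\le1$ and an integer $m\ge1$, and consider $0<s\le m+1$ and $1\le\gamma\le m+1$. We write $\sigma=\min(s,1/2)$. Constants $C,c$ depend only on $M,\kappa,m$ and on the fixed kernels, while $C_s,c_s$ may also depend on $s$ and $\gamma$. All statements hold for $T$ larger than such a constant $C_s$.

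2.1. *The process.* Let $\xi_n$, $n\in\mathbb Z$, be independent real variables with mean zero, variance one and $\mathrm Ee^{x\xi_n}\le e^{Mx^2/2}$ for all $x$. Let $A(u,\omega)$ be $2\pi$-periodic in $\omega$, with $A(u,-\omega)=\overline{A(u,\omega)}$. Write $A_t=A(t/T,\cdot)$. We observe (1.1) in its moving average form,

$$X_t=\sum_n\mathrm{Op}(A)_{tn}\,\xi_n,\qquad \mathrm{Op}(A)_{tn}=\frac1{2\pi}\int_{-\pi}^{\pi}A_t(\omega)e^{i\omega(t-n)}d\omega,\qquad 0\le t<T.$$

The covariance matrix $\Sigma=\mathrm{Op}(A)\mathrm{Op}(A)'$ has entries

$$\Sigma_{tr}=\frac1{2\pi}\int_{-\pi}^{\pi}A_t(\omega)\overline{A_r(\omega)}e^{i\omega(t-r)}d\omega.\tag{2.1}$$

We denote the spectral norm by $\|\cdot\|_{\rm spec}$ and the Euclidean norm of a matrix by $\|\cdot\|_2$. For $s=n+\alpha$ with $n$ an integer and $0<\alpha\le1$, the $C^s$ norm bounds the derivatives of order at most $n$ and the $\alpha$-Hölder constants of those of order $n$.

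DEFINITION 1. The class $\mathcal A(s)$ consists of the functions $A$ with the following properties.

1. There are $J\ge0$ functions $g_j:[0,1]\to\mathbb R$, the *edges*, with Lipschitz constant $M$ and $g_{j+1}-g_j\ge\kappa$. Here $g_{J+1}=g_1+2\pi$.
2. On each strip $\{g_j(u)<\omega<g_{j+1}(u)\}$, or everywhere if $J=0$, $A$ is the restriction of a function on $\mathbb R^2$ with $C^s$ norm at most $M$.
3. The limits $a_j^\pm(u)=A(u,g_j(u)\pm)$ satisfy $\big||a_j^+|^2-|a_j^-|^2\big|\ge\kappa$.
4. $\|\Sigma\|_{\rm spec}\le M^2$.

In the subclass $\mathcal A(s,\gamma)$, each $g_j$ has $C^\gamma$ norm at most $M$.

The phase of $A$ is unknown, and $f$ may vanish on a whole strip. The covariances are not summable in general. Condition 4 is a real restriction only for rough $A$.

PROPOSITION 1. (a) *There is an absolute constant $c_0$ such that $\|\mathrm{Op}(\mathbb I_{|\omega|<g(u)})\|_{\rm spec}\le c_0$ for every $g:[0,1]\to[0,\pi]$.*

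(b) *If $s>1/2$, conditions 1 and 2 imply $\|\Sigma\|_{\rm spec}\le C_s$.*

We estimate $f$ and the subset $\mathcal E(u)=\{g_1(u),\dots,g_J(u)\}$ of the circle $\mathbb R/2\pi\mathbb Z$. The loss for $\mathcal E(u)$ is the Hausdorff distance $d_H$, with the empty set at distance $\pi$ from every nonempty set.

2.2. *The trace of an edge in the covariance.* Fix $u$, and put $a_j^\pm=a_j^\pm(u)$ and $\Delta_j=a_j^+-a_j^-$. Define

$$\Gamma_j(z,y)=\begin{cases}\Delta_j\overline{a_j^+}+a_j^-\overline{\Delta_j}\,e^{izy},&y\le0,\\ \Delta_j\overline{a_j^-}+a_j^+\overline{\Delta_j}\,e^{izy},&y\ge0.\end{cases}\tag{2.2}$$

Both lines equal $|a_j^+|^2-|a_j^-|^2$ when $zy=0$. In particular, $\Gamma_j$ is Lipschitz in $y$, uniformly for $|z|\le2$.

To see the role of $\Gamma_j$, suppose that $A$ is constant on each strip and that $k=t-r\neq0$ is small compared with $T$. Integration by parts in (2.1) gives

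$$-2\pi ik\,\Sigma_{tr}=\sum_je^{ikg_j(t/T)}\,\Gamma_j\big(k,\ g_j(r/T)-g_j(t/T)\big).$$

Each edge contributes two oscillations, with frequencies $g_j(t/T)$ and $g_j(r/T)$. The stationary approximation merges them, which for an oblique edge is accurate only when $|k|\ll\sqrt T$. The first oscillation, however, keeps the exact frequency $g_j(t/T)$ at much longer lags. Lags of order $K$ should therefore locate the edge to within $1/K$, even when the edge moves much farther than this during $K$ observations.

**3. A first estimator of the edges.**

3.1. *The periodogram along a curve.* Fix a $C^\infty$ function $v$ that is positive on $(0,1)$, zero elsewhere, and has integral one. For a sign $\chi=\pm1$, put $w(z)=-2\pi iz\,v(\chi z-1)$ and

$$I_K(t,\lambda)=\sum_kw(k/K)X_tX_{t-k}e^{-ik\lambda}.$$

This is the distribution of Rihaczek (1968), restricted to one octave of lags. The weights act like the concentration factors of Gelb and Tadmor (1999). We average $I_K$ along polynomial curves, as is done for the detection of deterministic chirps [Barbarossa (1995)].

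Let $H\ge2$ and $B_0$ be integers to be chosen, and put $B=B_0\lceil\log T\rceil$. Let $K\ge\log T$ be a power of two. An *interval of level $K$* is a closed interval $\mathcal R\subset[0,1]$ with endpoints in $T^{-1}\mathbb Z$ and length $|\mathcal R|=HBK/T$. In particular, $K/T\le1/\log T$. Its *test set* $\wp(\mathcal R)$ consists of the triples $(t_0,\chi,h)$ such that:

- $t_0$ is an integer and $[t_0-4K,\,t_0+(B+4)K]\subset T\mathcal R$;
- $h(u)=\sum_{l=0}^mh_l\{(u-\min\mathcal R)/|\mathcal R|\}^l$ with $h_l\in T^{-2}\mathbb Z$, $|h_0|\le4$ and $\sup_{\mathcal R}|h'|\le M_1:=3m^2M$.

For each triple, define

$$Q=\frac1{BK}\sum_tV_t\,I_K\big(t,h(t/T)\big),\qquad V_t=\sum_{n=0}^{B-1}v\Big(\frac{t-t_0}K-n\Big).\tag{3.1}$$

3.2. *Its expectation.* Let $P_j$ be the best uniform approximation of $g_j$ on $\mathcal R$ by a polynomial of degree at most $m$. Since $P_j$ is within $M|\mathcal R|$ of a constant, Markov's inequality gives $|P_j'|\le2m^2M$ on $\mathcal R$. Put $b(\mathcal R)=\max_j\sup_{\mathcal R}|g_j-P_j|$, with $b=0$ if $J=0$, and

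$$\mathrm{Rest}(\mathcal R)=K^{-\sigma/2}+(KT^{-2\sigma})^{1/2}+|\mathcal R|^\sigma+Kb(\mathcal R).$$

Let $\zeta_j(t)/K$ be the representative of $P_j(t/T)-h(t/T)$ in $[-\pi,\pi)$. With $\Gamma_j$ formed at any fixed $u\in\mathcal R$, define

$$F_j(t,\zeta)=\int v(\chi z-1)e^{iz\zeta}\,\Gamma_j\big(z,y_j(t,z)\big)dz,\qquad y_j(t,z)=K\Big\{P_j\Big(\frac{t-Kz}T\Big)-P_j\Big(\frac tT\Big)\Big\}.$$

PROPOSITION 2. *If $A\in\mathcal A(s)$ and $\mathrm{Rest}(\mathcal R)\le1$, then for every triple in $\wp(\mathcal R)$,*

$$\Big|\mathrm EQ-\frac1{BK}\sum_tV_t\sum_jF_j\big(t,\zeta_j(t)\big)\Big|\le C_s\,\mathrm{Rest}(\mathcal R).$$

This is the central estimate of the article. A single covariance at lag $K$ receives a contribution of order $K^{-1}$ from an edge. For $s<1$, the continuous part of $A$ may contribute as much as $K^{-s}$. Proposition 2 shows that these larger terms cancel in (3.1) as long as $K\ll T^{2\sigma}$.

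3.3. *The preliminary estimator.* For a threshold $\tau$ and $u\in\mathcal R$, let

$$\hat{\mathcal E}_{\mathcal R}(u)=\{h(u)\bmod 2\pi:\ (t_0,\chi,h)\in\wp(\mathcal R),\ |Q|\ge\tau\}.$$

PROPOSITION 3. *There are positive constants $H,B_0,\tau,L$, depending only on $M,\kappa,m$, with the following property. For each $s$ there is $\eta>0$ such that, for $A\in\mathcal A(s)$, with probability at least $1-T^{-2}$,*

$$d_H\big(\hat{\mathcal E}_{\mathcal R}(u),\mathcal E(u)\big)\le L/K$$

*for all $K$, all $\mathcal R$ of level $K$ with $\mathrm{Rest}(\mathcal R)\le\eta$, and all $u\in\mathcal R$.*

We use these constants from now on.

**4. Pointwise adaptive estimation.** The largest admissible $K$ depends on $s$ and on the shape of the edges near $u$. We choose it by the method of Lepski (1990).

4.1. *Estimation of the edges.* For each level $K$, let $\hat{\mathcal E}_K(u)=\hat{\mathcal E}_{\mathcal R}(u)$, where $\mathcal R$ is an interval of level $K$ containing $u$. Set

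$$\tilde K=\max\big\{K:\ d_H\big(\hat{\mathcal E}_K(u),\hat{\mathcal E}_{K'}(u)\big)\le2L/K'\text{ for all levels }K'\le K\big\}$$

and $\tilde{\mathcal E}(u)=\hat{\mathcal E}_{\tilde K}(u)$. Write $b(u,\ell)=b([u-\ell,u+\ell]\cap[0,1])$.

THEOREM 1. *For $A\in\mathcal A(s)$, with probability at least $1-T^{-2}$, simultaneously for all $u\in[0,1]$,*

$$d_H\big(\tilde{\mathcal E}(u),\mathcal E(u)\big)\le C_s\Big[\inf_{0<\ell\le1}\Big\{b(u,\ell)+\frac{\log T}{T\ell}\Big\}+T^{-2s}\Big].\tag{4.1}$$

*In particular, if $A\in\mathcal A(s,\gamma)$, then on the same event*

$$\sup_ud_H\big(\tilde{\mathcal E}(u),\mathcal E(u)\big)\le C_s\,\varepsilon_T(s,\gamma).\tag{4.2}$$

REMARK 1. Inequality (4.1) shows what remains of the uncertainty principle. A strip of duration $\ell$ needs an area of order $\log T/T$, but it may bend along any polynomial curve. For $s\ge1/2$, edges that are polynomials near $u$ are located to within order $\log T/T$.

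4.2. *Estimation of the spectrum.* Once the side of the nearest edge is known, one-sided smoothing is enough. Let $N=\lceil\sqrt T\rceil$, and let $\phi_r$ be proportional to $v(r/N)$ with $\sum_r\phi_r^2=1$. Fix a $C^\infty$ kernel $W$ supported in $[1,2]$, with integral one and vanishing moments of orders $1,\dots,m$. Define

$$\Pi(t,\lambda)=\Big|\sum_r\phi_{r-t}X_re^{-i\lambda r}\Big|^2,$$

$$\hat f_\theta(u,\omega)=\iint W(x)W(y)\,\Pi\big(\lfloor T(u+\chi_1\theta x)\rfloor,\ \omega+3M\chi_2\theta y\big)\,dx\,dy.$$

The sign $\chi_1$ points from $u$ toward $1/2$. The sign $\chi_2$ points away from the element of $\tilde{\mathcal E}(u)$ nearest to $\omega$. The choice is arbitrary in case of a tie or if this set is empty.

Let $\mathcal S$ be the set of multiples of $1/\log T$ in $[(\log T)^{-1/2},m+1]$. For $s'\in\mathcal S$, let $\hat f^{(s')}$ be $\hat f_\theta$ with $\theta=\rho_T(s')^{1/s'}$. At each point $(u,\omega)$, select

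$$\tilde s=\max\big\{s'\in\mathcal S:\ |\hat f^{(s')}-\hat f^{(s'')}|\le2L'\rho_T(s'')\text{ for all }s''\in\mathcal S,\ s''\le s'\big\}.$$

The estimator $\tilde f$ is $\hat f^{(\tilde s)}$, truncated to $[0,M^2]$.

THEOREM 2. *There is $L'$, depending only on $M,\kappa,m$, such that for $A\in\mathcal A(s,\gamma)$, with probability at least $1-2T^{-2}$,*

$$|\tilde f(u,\omega)-f(u,\omega)|\le C_s\,\rho_T(s)$$

*for all $(u,\omega)$ such that the distance from $\omega$ to $\mathcal E(u)$ exceeds the right-hand side of (4.2).*

4.3. *Breaks in time.* Suppose that unknown points $u_l$ divide $[0,1]$ into segments of length at least $\kappa$. On each segment $[u_{l-1},u_l)$, let $A$ agree with some member of $\mathcal A(s,\gamma)$. Assume also that $\|\Sigma\|_{\rm spec}\le M^2$, and that at each break the local autocovariance $c(u,k)=(2\pi)^{-1}\int f(u,\omega)e^{ik\omega}d\omega$ jumps by at least $\kappa$ for some $0\le k\le M$.

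Let $n=\lceil C\log T\rceil$ with $C$ large. Flag a time $t$ if the empirical autocovariances of $X_{t-n},\dots,X_{t-1}$ and of $X_t,\dots,X_{t+n-1}$ differ by at least $\kappa/2$ at some lag $k\le M$. Flag $0$ and $T$ as well. Apply the above procedures within each gap between flagged times that is longer than $\kappa T/2$, with $\chi_1$ pointing toward the middle of the gap.

PROPOSITION 4. *With probability at least $1-CT^{-2}$, the bounds of (4.2) and Theorem 2 hold at all $u$ farther than $(n+1)/T$ from the breaks.*

**5. Optimality.** In this section the innovations are Gaussian and $M$ exceeds a constant depending only on $m$. The infima run over all estimators.

THEOREM 3. *For all $0<s\le m+1$ and $1\le\gamma\le m+1$,*

$$\inf_{\hat{\mathcal E}}\sup_{A\in\mathcal A(s,\gamma)}\Pr\Big\{\sup_ud_H\big(\hat{\mathcal E}(u),\mathcal E(u)\big)\ge c_s\varepsilon_T(s,\gamma)\Big\}\ge\frac14,$$

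$$\inf_{\hat f}\sup_{A\in\mathcal A(s),\,J=0}\Pr\big\{\sup|\hat f-f|\ge c_s\rho_T(s)\big\}\ge\frac14.$$

*Both bounds remain true under the restriction $f\ge1$.*

Hence (1.2) gives the exact minimax orders, logarithms included, and adaptation costs only a constant factor. Even without edges, the usual bivariate rate $(\log T/T)^{s/(2s+2)}$ is attainable if and only if $s\ge1/4$.

COROLLARY 1. *For $s\ge1/2$,*

$$\sup_{A\in\mathcal A(s,\gamma)}\mathrm E\iint(\tilde f-f)^2\le C_s\Big\{\Big(\frac{\log T}T\Big)^{s/(s+1)}+\Big(\frac{\log T}T\Big)^{\gamma/(\gamma+1)}\Big\},$$

*while the maximal risk of every estimator is at least $c_s\{T^{-s/(s+1)}+T^{-\gamma/(\gamma+1)}\}$.*

For $s=\gamma=2$, this is $T^{-2/3}$ up to a logarithm.

REMARK 2. We do not cover edges that cross or have vertical tangents. The constants of Proposition 3 come partly from a compactness argument and have not been calibrated for practical use. The procedure evaluates at most $T^{2m+5}$ statistics $Q$, so its cost is polynomial for fixed $m$.

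## APPENDIX A: AUXILIARY INEQUALITIES

For a polynomial $P$ of degree at most $m$, an interval $\mathcal R$ and a measurable set $\mathcal U\subset\mathcal R$, the inequalities of Markov and Remez state that

$$\sup_{\mathcal R}|P'|\le\frac{2m^2}{|\mathcal R|}\sup_{\mathcal R}|P|,\qquad\sup_{\mathcal R}|P|\le\Big(\frac{4|\mathcal R|}{|\mathcal U|}\Big)^m\sup_{\mathcal U}|P|.$$

Bernstein's inequality states that $\|q'\|_\infty\le n\|q\|_\infty$ for trigonometric polynomials of degree $n$. See Borwein and Erdélyi (1995).

LEMMA A.1. *If $\|\Sigma\|_{\rm spec}\le M^2$, then for every complex $T\times T$ matrix $U$ and $x>0$,*

$$\Pr(|X'UX-\mathrm EX'UX|\ge x)\le4\exp\{-c\min(x^2/\|U\|_2^2,\ x/\|U\|_{\rm spec})\}.$$

This is Theorem 1.1 of Rudelson and Vershynin (2013), applied to the real and imaginary parts of $\mathrm{Op}(A)'U\,\mathrm{Op}(A)$. One first keeps finitely many innovations and then passes to the limit.

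LEMMA A.2. *Let $\Phi$ be a real polynomial of degree at most $m+1$, and let $\psi$ be smooth.*

(a) *If some nonconstant coefficient of $\Phi$ has modulus at least $\lambda$, then $|\int_I\psi e^{i\Phi}|\le C\|\psi\|_{C^1}\lambda^{-1/(m+1)}$ for every interval $I\subset[-2,2]$.*

(b) *If $|\Phi'|\le3\pi/2$ on an interval $I$ of length at most $K$, then*

$$\Big|\sum_{k\in I}\psi(k/K)e^{i\Phi(k)}-\int_I\psi(x/K)e^{i\Phi(x)}dx\Big|\le C\|\psi\|_{C^1}.$$

(c) *If $\psi$ is supported in $[0,1]$ and $\delta/2\le|\Phi'|\le3\delta/2$ on $[t_1,t_1+K]$, where $0<\delta\le\pi$, then*

$$\Big|\sum_t\psi\Big(\frac{t-t_1}K\Big)e^{i\Phi(t)}\Big|\le C\|\psi\|_{C^3}K(K\delta)^{-3}.$$

PROOF. Part (a) is Proposition 2.1 of Stein and Wainger (2001). For $\psi=1$ and monotone $\Phi'$, part (b) is Lemma 4.8 of Titchmarsh (1986). The general case follows by splitting $I$ into at most $m$ intervals and summing by parts.

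For (c), Poisson summation turns the sum into $K\sum_n\int\psi e^{i\Phi_n}$, where $\Phi_n(x)=\Phi(t_1+Kx)-2\pi n(t_1+Kx)$. On $[0,1]$ we have $|\Phi_n'|\ge K\delta\max(|n|,1)/2$. The higher derivatives are at most $CK\delta$ by Markov's inequality. Three integrations by parts give the result. $\square$

## APPENDIX B: PROOFS

Let $\beta$ be the $2\pi$-periodic function equal to $1/2-\omega/(2\pi)$ on $(0,2\pi)$. It has a unit jump at $0$. Under conditions 1 and 2, write

$$A(u,\omega)=a(u,\omega)+\sum_j\Delta_j(u)\,\beta\big(\omega-g_j(u)\big).\tag{B.1}$$

There are at most $2\pi/\kappa$ terms. The function $a$ extends continuously across the edges, and it is Hölder of order $\min(s,1)$ on each closed strip. A short segment between two different strips meets their common edge. Hence $a$ is Hölder of this order everywhere, with norm at most $C$.

**B.1. Proof of Proposition 1.** The Carleson–Hunt theorem states that the function $y\mapsto\sup_{\lambda',\lambda}|\int_{\lambda'}^\lambda F(\omega)e^{i\omega y}d\omega|$ has $L^2(\mathbb R)$ norm at most an absolute constant times $\|F\|_{L^2}$ [Grafakos (2014), Section 6.1].

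For $x\in\ell^2$, let $\hat x(\omega)=\sum x_ne^{-in\omega}$ and $G_\lambda(y)=\int_{-\pi}^\lambda\hat x(\omega)e^{i\omega y}d\omega$ for $|\lambda|\le\pi$. We have $|G_\lambda(t)|\le\int_t^{t+1}(|G_\lambda|+|G_\lambda'|)$. Applying the theorem to $\hat x$ and $\omega\hat x$ on $[-\pi,\pi]$ bounds $\sum_t\sup_\lambda|G_\lambda(t)|^2$ by an absolute constant times $\|x\|^2$. This proves (a).

It also bounds the edge terms of (B.1), since $\beta(\omega-g)=\mathbb I_{\omega>g}-1/2-(\omega-g)/(2\pi)$ for $\omega,g\in[-\pi,\pi)$.

For the term $a$, put $s_1=\min(s,1)$. The Fourier coefficients of $a_t$ with $2^l\le|k|<2^{l+1}$ have $\ell^2$ norm at most $C2^{-ls_1}$. By the Cauchy–Schwarz inequality, the corresponding band of $\mathrm{Op}(a)$ has norm at most $C2^{l(1/2-s_1)}$. This is summable in $l$, and the diagonal is bounded. $\square$

**B.2. Proof of Proposition 2.** Fix $t_1=t_0+nK$ with $0\le n<B$. For functions $p,q$ of time and frequency, put

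$$\Theta_{p,q}(\omega)=\sum_{t,r}v\Big(\frac{t-t_1}K\Big)w\Big(\frac{t-r}K\Big)e^{i(t-r)\{\omega-h(t/T)\}}p_t(\omega)\overline{q_r(\omega)}$$

and $\Lambda(p,q)=(2\pi K)^{-1}\int\Theta_{p,q}$. By (2.1), $\mathrm EQ$ is the average of $\Lambda(A,A)$ over the $B$ values of $t_1$.

Let $\varphi$ be a Schwartz function with integral one whose Fourier transform is supported in $[-1/3,1/3]$. Let $a^0$ be the convolution of $a$ with $K\varphi(K\cdot)$ in $\omega$, and let $a^1=a-a^0$. Then $a^0_t$ is a trigonometric polynomial of degree at most $K/3$, and

$$\|a^1\|_\infty\le CK^{-\sigma},\qquad\|\partial_\omega a^0\|_\infty\le CK^{1-\sigma}.\tag{B.2}$$

Moreover, $a^1$ is $\sigma$-Hölder in $u$ with constant $C$. With $A^0=A-a^1$,

$$\Lambda(A,A)=\Lambda(A^0,A^0)+\Lambda(a^1,A)+\Lambda(A,a^1)-\Lambda(a^1,a^1).\tag{B.3}$$

*The main term.* Let $k=t-r$ with $K\le|k|\le2K$. For a piecewise smooth function $F$ on the circle, put $\mathcal J(F)=\sum_\omega\{F(\omega+)-F(\omega-)\}e^{ik\omega}$. We claim that

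$$-ik\int Fe^{ik\omega}d\omega=\mathcal J(F)+O(K^{-\sigma})\qquad\text{for }F=A^0_t\overline{A^0_r}.\tag{B.4}$$

Both the integral and $\mathcal J$ are linear in $F$, so we expand the product and check three kinds of terms.

For $F=a_t^0\overline{a_r^0}$, the integral and $\mathcal J(F)$ vanish.

For a product of two translates of $\beta$, integration by parts leaves the error $\int F'e^{ik\omega}d\omega$. This is $O(1/K)$, since $F'$ has bounded variation.

The remaining terms are bounded multiples of $\beta(\omega-g)q(\omega)$, where $q=\sum_{|l|\le K/3}q_le^{il\omega}$ is $a_t^0$ or $\overline{a_r^0}$. For these,

$$-ik\int\beta(\omega-g)q(\omega)e^{ik\omega}d\omega=e^{ikg}\sum_lq_le^{ilg}\frac k{k+l}=e^{ikg}\sum_{d\ge0}\Big(\frac ik\Big)^dq^{(d)}(g).$$

The term $d=0$ is $\mathcal J(F)$. By Bernstein's inequality and (B.2), the others sum to $O(K^{-\sigma})$. This proves (B.4).

The function $F$ in (B.4) jumps only at the points $g_j(t/T)$ and $g_j(r/T)$. There the one-sided limits of $A_t^0$ and $A_r^0$ equal $a_j^\pm+O(K^{-\sigma}+|\mathcal R|^\sigma)$. If $g_j(r/T)<g_j(t/T)$, the jumps are, up to this error, $a_j^-\overline{\Delta_j}$ at $g_j(r/T)$ and $\Delta_j\overline{a_j^+}$ at $g_j(t/T)$. This is the first line of (2.2). The opposite order gives the second line, and equality gives their common value. Since $\Gamma_j$ is Lipschitz in $y$, replacing $g_j$ by $P_j$ costs $O(Kb(\mathcal R))$. Thus

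$$\Lambda(A^0,A^0)=\frac1{K^2}\sum_{t,k,j}v\Big(\frac{t-t_1}K\Big)v\Big(\frac{\chi k}K-1\Big)e^{ik\zeta_j(t)/K}\,\Gamma_j\Big(\frac kK,y_j\Big(t,\frac kK\Big)\Big)+O(\mathrm{Rest}).$$

The polynomial $y_j(t,\cdot)$ changes sign at most $m$ times. Between sign changes, the sum over $k$ involves two polynomial phases, whose derivatives are at most $\pi+4M_1K/T\le3\pi/2$ in modulus. By Lemma A.2(b),

$$\Lambda(A^0,A^0)=\frac1K\sum_tv\Big(\frac{t-t_1}K\Big)\sum_jF_j\big(t,\zeta_j(t)\big)+O(\mathrm{Rest}).$$

It remains to bound the last three terms of (B.3). Put $D=18M_1K/T+K^{\sigma-1}$. Let $\mathcal N$ be the set of frequencies within $D$ of $h(t_1/T)$ or of some $g_j(t_1/T)$. Then $|\mathcal N|\le CD$.

*Frequencies in $\mathcal N$.* By (2.1) and condition 4, for all complex numbers $x_t$,

$$\frac1{2\pi}\int\Big|\sum_tx_tA_t(\omega)e^{it\omega}\Big|^2d\omega\le M^2\sum_t|x_t|^2.$$

In $\Theta_{a^1,A}$ or $\Theta_{A,a^1}$, fix the time index of $a^1$, which takes $O(K)$ values. The sum over the other index has $L^2$ norm at most $C\sqrt K$. By (B.2) and the Cauchy–Schwarz inequality, the contribution of $\mathcal N$ to $\Lambda$ is at most a constant times

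$$K^{-\sigma}(KD)^{1/2}\le C\big\{(KT^{-2\sigma})^{1/2}(K/T)^{1/2-\sigma}+K^{-\sigma/2}\big\}\le C\,\mathrm{Rest}.$$

The contribution to $\Lambda(a^1,a^1)$ is at most $CK^{-2\sigma}KD\le C\,\mathrm{Rest}^2$.

*Frequencies outside $\mathcal N$.* Fix $\omega\notin\mathcal N$, represented so that $\delta=|\omega-h(t_1/T)|\in[D,\pi]$. No edge meets this frequency during $[t_1-4K,t_1+4K]$. Let $p$ and $q$ each be one of the functions $t\mapsto A(t/T,\omega)$ and $t\mapsto a^1(t/T,\omega)$ on this real interval, extended by zero. They are bounded, and inside the interval they are $\sigma$-Hölder with constant $CT^{-\sigma}$.

Let $p^*$ and $q^*$ be their convolutions with $\delta\varphi(\delta\cdot)$. All indices in $\Theta_{p,q}$ lie at least $K$ away from the ends of the interval. At these indices,

$$|p-p^*|+|q-q^*|\le C\{(T\delta)^{-\sigma}+(K\delta)^{-1}\}.$$

Decompose

$$p_t\bar q_r=(p-p^*)_t\overline{(q-q^*)_r}+p_t^*\bar q_r+(p-p^*)_t\overline{q_r^*}.$$

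The first term contributes at most $CK^2\{(T\delta)^{-2\sigma}+(K\delta)^{-2}\}$ to $\Theta_{p,q}$.

For the second term, Fourier inversion gives $p_t^*=\int_{|\nu|\le\delta/3}G(\nu)e^{i\nu t}d\nu$ with $|G|\le CK$. For fixed $r$ and $\nu$, the phase in $t$ is $\Phi(t)=(t-r)\{\omega-h(t/T)\}+\nu t$. On $[t_1,t_1+K]$, where $|t-t_1|+|t-r|\le 3K$ for one lag direction and $\le4K$ for the other,

$$\big|\Phi'(t)-\{\omega-h(t_1/T)\}\big|\le4M_1K/T+\delta/3\le5\delta/9.$$

Hence $4\delta/9\le|\Phi'|\le14\delta/9$. The proof of Lemma A.2(c) applies with these constants, since it then gives $|\Phi_n'|\ge(4/9)K\delta\max(|n|,1)$. It bounds the sum over $t$ by $CK(K\delta)^{-3}$. Integrating over $\nu$ and summing over $r$, we obtain $CK^2(K\delta)^{-2}$. The third term has the same bound, by summing first over $r$, in which the phase is linear.

The frequencies outside $\mathcal N$ therefore contribute at most

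$$CK\int_D^\pi\{(T\delta)^{-2\sigma}+(K\delta)^{-2}\}d\delta\le CKT^{-2\sigma}\int_{K/T}^\pi\delta^{-2\sigma}d\delta+CK^{-\sigma}.$$

The last integral is bounded if $\sigma<1/2$, and it equals $\log(\pi T/K)$ if $\sigma=1/2$. In both cases the right-hand side is at most $C_s\,\mathrm{Rest}$. $\square$

**B.3. Proof of Proposition 3.** The two phases in $F_j(t,\zeta)$ are $z\zeta$ and $z\zeta+zy_j(t,z)$. Both have linear coefficient $\zeta$, because $y_j(t,0)=0$. Applying Lemma A.2(a) between the sign changes of $y_j$ gives

$$|F_j(t,\zeta)|\le C(1+|\zeta|)^{-1/(m+1)}.\tag{B.5}$$

Fix $\mathcal R$ with $\mathrm{Rest}(\mathcal R)\le\eta\le1$, and fix $u\in\mathcal R$. The constant $\eta$ is chosen last.

*Every edge produces a large expectation.* Fix $j$. Let $u^*$ maximize $|P_j'|$ on $\mathcal R$, and put $\alpha=K^2P_j'(u^*)/T$. Choose an admissible $t_0$ such that $[t_0-4K,t_0+(B+4)K]$ contains $Tu^*$. This interval has length at most $2BK$. By Markov's inequality, every $t$ in it satisfies

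$$|K^2P_j'(t/T)/T-\alpha|\le4m^2|\alpha|/H.\tag{B.6}$$

We require $H\ge8m^2$ and distinguish two cases.

Suppose first that $|\alpha|\ge\alpha_0$. By (B.6), $y_j$ has the sign of $-\chi\alpha$ throughout. We can therefore select either line of (2.2) through the choice of $\chi$. Since $|\Delta_j|(|a_j^+|+|a_j^-|)\ge\kappa$, one of the lines has a constant term $F^*$ with $|F^*|\ge\kappa/2$. The phase $zy_j(t,z)$ has a quadratic coefficient of modulus at least $|\alpha|/2$. By Lemma A.2(a), we can fix $\alpha_0$, independently of $H$, so that $|F_j(t,0)-F^*|\le\kappa/4$ whenever $V_t\ne0$.

Suppose next that $|\alpha|\le\alpha_0$, and take $\chi=1$. On $(1,2)$, the function $\Gamma_j(z,-\alpha z)$ has the form $p+qe^{-i\alpha z^2}$ with $|p+q|\ge\kappa$. This entire function is nonzero at the origin, so it does not vanish identically on $(1,2)$. Consequently,

$$F^*=\int v(z-1)e^{iz\zeta}\,\Gamma_j(z,-\alpha z)dz$$

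is nonzero for some $\zeta$. It is continuous in $(a_j^+,a_j^-,\alpha)$, which ranges over a compact set. A finite cover yields constants $c_1>0$ and $\zeta_0$ such that $|F^*|\ge c_1$ for some $|\zeta|\le\zeta_0$. By (B.6), $|y_j(t,z)+\alpha z|\le8m^2\alpha_0/H$. We fix $H$ so large that $|F_j(t,\zeta)-F^*|\le c_1/2$.

Put $\tau=\min(\kappa/2,c_1)/4$. In both cases we have found $\chi$, a number $|\zeta|\le\zeta_0$ and a number $|F^*|\ge4\tau$ such that

$$|F_j(t,\zeta)-F^*|\le|F^*|/2\qquad\text{whenever }V_t\neq0.$$

Reduce $P_j-\zeta/K$ modulo $2\pi$ and round its coefficients to obtain an admissible $h$. Then $\zeta_j(t)=\zeta+O(1/T)$, and $|\zeta_l(t)|\ge\kappa K/2$ for $l\ne j$. Also, $F_j$ is Lipschitz in $\zeta$, and $(BK)^{-1}\sum V_t=1+O(1/K)$. For small $\eta$, Proposition 2 and (B.5) give

$$|\mathrm EQ|\ge3\tau/2,\qquad\mathrm{dist}\big(h(u),g_j(u)\big)\le(\zeta_0+2)/K.\tag{B.7}$$

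*A curve that misses all edges produces a small expectation.* Take any triple such that $h(u)$ is farther than $L/K$ from every $g_j(u)$, where $L\ge\zeta_0+2$. Fix $j$, and shift $P_j$ by a multiple of $2\pi$ so that $|P_j(u)-h(u)|\le\pi$. For small $\eta$ we have $2M_1|\mathcal R|\le1$, so $|P_j-h|\le\pi+1$ on $\mathcal R$. It follows that $|\zeta_j(t)|\ge K|P_j-h|(t/T)/2$.

We have $|P_j(u)-h(u)|\ge L/(2K)$. By Remez's inequality, the set $\{|P_j-h|\le\sqrt L/K\}\cap\mathcal R$ has measure at most $CL^{-1/(2m)}|\mathcal R|$. It is a union of at most $m+1$ intervals, so it contains at most $CL^{-1/(2m)}HBK+m+1$ points $t/T$. At the other points we use (B.5). Proposition 2 yields

$$|\mathrm EQ|\le C\{HL^{-1/(2m)}+(BK)^{-1}+L^{-1/(2m+2)}\}+C_s\eta\le\tau/2,\tag{B.8}$$

once $L$ is large and $\eta$ is small.

*The random error.* Write $Q=X'UX$. The matrix $U$ has entries $O(1/(BK))$ and at most $BK$ nonzero rows. Each row and each column has $O(K)$ nonzero entries. Hence $\|U\|_2^2\le C/B$ and $\|U\|_{\rm spec}\le C/B$.

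The coefficients $h_l$ are bounded by Markov's inequality, so there are at most $T^{2m+5}$ statistics over all levels and intervals. By Lemma A.1, we can fix $B_0$ so that, with probability at least $1-T^{-2}$, all of them satisfy $|Q-\mathrm EQ|<\tau/2$. On this event, (B.7) and (B.8) give the two halves of the Hausdorff bound. $\square$

**B.4. Proof of Theorem 1.** Work on the event of Proposition 3. Fix $u$ and $\ell$, and put $\Xi=b(u,\ell)+\log T/(T\ell)+T^{-2s}$. Then $T^{-2\sigma}\le\Xi$. Since $b(u,\ell)\le M\ell$, it is enough to consider those $\ell$ for which $\Xi\le(M+1)(\log T/T)^{1/2}+T^{-2s}$.

Let $K^*$ be the largest power of two not exceeding $c_s/\Xi$. For large $T$ we have $K^*\ge\log T$. For $K\le K^*$,

$$|\mathcal R|=HBK/T\le2c_sHB_0\ell.$$

If $c_s$ is small, this is at most $\ell$. Then $K^*$ is a level, $Kb(\mathcal R)\le c_s$ and $KT^{-2\sigma}\le c_s$. Decreasing $c_s$ further gives $\mathrm{Rest}(\mathcal R)\le\eta$ at all levels $K\le K^*$.

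Proposition 3 and the triangle inequality now imply $\tilde K\ge K^*$. Therefore

$$d_H\big(\tilde{\mathcal E}(u),\mathcal E(u)\big)\le2L/K^*+L/K^*\le C_s\Xi.$$

For (4.2), use $b(u,\ell)\le C\ell^\gamma$ with $\ell=(\log T/T)^{1/(\gamma+1)}$. $\square$

**B.5. Proof of Theorem 2.** The bandwidths in use are at least $(\log T/T)^{1/2}$ and tend to zero uniformly. The constants in the next lemma do not depend on $s$ or $s'$.

LEMMA B.1. *Let $A\in\mathcal A(s)$, $0<s'\le s$ and $T^{-1/2}\le\theta\le1$. Let $\Psi$ be supported in an arc of length $C\theta$, with $|\Psi|\le C/\theta$ and $|\Psi'|\le C/\theta^2$. If $t=\lfloor Tu'\rfloor\in[0,T-N]$, then*

$$\Big|\int\Psi(\lambda)\{\mathrm E\Pi(t,\lambda)-f(u',\lambda)\}d\lambda\Big|\le C\Big\{\theta^{s'}+\frac{T^{-1/2}+T^{-2s'}}\theta\Big\}.$$

PROOF. Put $y_r=\phi_{r-t}A_r(\mu)$ and $Y_\mu(\nu)=\sum_ry_re^{i\nu r}$. By (2.1),

$$\int\Psi\,\mathrm E\Pi=\int Z(\mu)d\mu,\qquad Z(\mu)=\frac1{2\pi}\int\Psi(\mu-\nu)|Y_\mu(\nu)|^2d\nu.$$

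Both $|Z|$ and $|\Psi f|$ are at most $C/\theta$. The frequencies met by an edge during $[t,t+N]$ have measure at most $CT^{-1/2}$, so they contribute at most $CT^{-1/2}/\theta$. Consider the other frequencies. We use the bound $\sum_r(\phi_{r+n}-\phi_r)^2\le Cn^2/T$.

Suppose that $\mu$ is within $\theta$ of the support of $\Psi$. In $\ell^2$, the sequence $y_r$ differs from $A(u',\mu)\phi_{r-t}$ by at most $CT^{-\min(s',1)/2}$. Also, $\int|\nu||\hat\phi(\nu)|^2d\nu\le CT^{-1/2}$. Hence

$$|Z(\mu)-\Psi(\mu)f(u',\mu)|\le C\theta^{-1}T^{-\min(s',1)/2}+C\theta^{-2}T^{-1/2}.$$

These frequencies have measure at most $C\theta$, so they contribute at most $C(\theta^{s'}+T^{-1/2}/\theta)$.

Suppose that $\mu$ is at distance $\delta\ge\theta$ from the support, and put $s_0=\min(s',1/4)$. For $\delta\le|\nu|\le\pi$, the average of $|e^{in\nu}-1|^2$ over $1\le n\le\lceil2\pi/\delta\rceil$ is at least one. By Parseval's identity,

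$$|Z(\mu)|\le\frac C\theta\max_{1\le n\le\lceil2\pi/\delta\rceil}\sum_r|y_{r+n}-y_r|^2\le\frac C\theta\Big\{\frac1{T\delta^2}+(T\delta)^{-2s_0}\Big\}.$$

Integration over $\delta\in[\theta,\pi]$ gives $C\{(T\theta^2)^{-1}+T^{-2s_0}/\theta\}$, which is within the stated bound. $\square$

PROOF OF THEOREM 2. First fix the signs $\chi_1,\chi_2$. Then $\hat f_\theta=X'UX$, where $U$ is an integral of Hermitian projections of rank one against $W(x)W(y)$. Its trace norm is at most $C$. The identity

$$\sum_t\int\Big|\sum_r\phi_{r-t}x_re^{-i\lambda r}\Big|^2d\lambda=2\pi\|x\|^2$$

gives $\|U\|_{\rm spec}\le C/(T\theta^2)$, and therefore $\|U\|_2^2\le C/(T\theta^2)$.

As a function of $(u,\omega)$, $\hat f_\theta$ is Lipschitz with constant $C\|X\|^2/\theta$, and $\Pr(\|X\|^2>T^4)\le M^2T^{-3}$. Apply Lemma A.1 on a grid of mesh $T^{-6}$. With probability at least $1-T^{-2}$,

$$|\hat f_\theta-\mathrm E\hat f_\theta|\le C(\log T/T)^{1/2}/\theta\tag{B.9}$$

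for all bandwidths in use, all signs, and all points at which $\hat f_\theta$ is defined. Assume (B.9) and (4.2), and let $\varepsilon$ be the right-hand side of (4.2).

Let $\omega$ be farther than $\varepsilon$ from $\mathcal E(u)$. We claim that the rectangle

$$\{(u+\chi_1\theta x,\ \omega+3M\chi_2\theta y):1\le x,y\le2\}$$

lies in the strip containing $(u,\omega)$. This is clear if all edges are at least $\kappa/4$ away. Otherwise, let $g_j(u)$ be the nearest one. The nearest element of $\tilde{\mathcal E}(u)$ is within $\varepsilon$ of $g_j(u)$, so it lies on the same side of $\omega$. Thus $\chi_2$ points away from $g_j(u)$. The edge moves by at most $2M\theta$, while the rectangle is displaced by at least $3M\theta$. This proves the claim.

By Taylor's formula, the average of $f$ over this rectangle with weights $W(x)W(y)$ is $f(u,\omega)+O(\theta^{s'})$ for every $s'\le s$. Together with Lemma B.1 and (B.9), this gives a constant $L'$ such that

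$$|\hat f^{(s')}(u,\omega)-f(u,\omega)|\le L'\rho_T(s')\qquad\text{for all }s'\in\mathcal S,\ s'\le s.$$

Let $s^*$ be the largest such $s'$. Then $\tilde s\ge s^*$, so $|\tilde f-f|\le3L'\rho_T(s^*)$. Since $s-s^*\le1/\log T$, we have $\rho_T(s^*)\le C\rho_T(s)$. $\square$

**B.6. Proof of Proposition 4.** By Lemma A.1, with probability at least $1-T^{-2}$, all the empirical autocovariances are within $\kappa/8$ of their means. By (2.1), the mean over a window inside one segment differs by $o(1)$ from the local autocovariance at any point of that window. Hence every $\lceil Tu_l\rceil$ is flagged, and no interior time farther than $n$ from the points $Tu_l$ is flagged.

In each long gap, the observations thus agree with those of one of at most $1/\kappa$ fixed processes in $\mathcal A(s,\gamma)$, driven by the same innovations. The events used in B.3 and (B.9) are uniform over all intervals and signs. They therefore cover the data-dependent choices made within the gaps. The arguments of B.4 and B.5 apply once $2c_sHB_0\le\kappa/2$. $\square$

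**B.7. Proof of Theorem 3.** If two Gaussian covariance matrices have eigenvalues in $[1,M^2]$, their Kullback–Leibler divergence satisfies

$$\mathrm{KL}\le C\|\Sigma_A-\Sigma_{A'}\|_2^2\le C\|\mathrm{Op}(A-A')\|_2^2=\frac C{2\pi}\sum_t\int|A_t-A_t'|^2.\tag{B.10}$$

We use the reductions of Le Cam, Fano and Assouad [Tsybakov (2009), Chapter 2]. Put $a_0=c_0+2$ and

$$A^g(u,\omega)=a_0+\mathbb I_{|\omega|<g(u)}.$$

By Proposition 1(a), the eigenvalues of its covariance lie in $[4,(2c_0+2)^2]$. For $g$ close to $1$ with bounded $C^\gamma$ norm, $A^g$ belongs to $\mathcal A(s,\gamma)$ and has the edges $\pm g$. Below, $c$ is a sufficiently small constant.

*The statistical terms.* Let $\ell=(\log T/T)^{1/(\gamma+1)}$, and consider the edges $g=1+c\ell^\gamma v(u/\ell-l)$ for $0\le l<\lfloor1/\ell\rfloor$. Their mutual uniform distances are of order $\ell^\gamma$. By (B.10), the divergences are at most $CcT\ell^{\gamma+1}=Cc\log T$. The logarithm of the number of hypotheses is of order $\log T$. Fano's lemma gives the lower bound $c_s(\log T/T)^{\gamma/(\gamma+1)}$.

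Next, let $\theta=(\log T/T)^{1/(2s+2)}$, and consider

$$A=a_0+c\theta^sv(u/\theta-l)\,v\big((|\omega|-1)/\theta\big),\qquad0\le l<\lfloor1/\theta\rfloor.$$

The perturbation has $C^s$ norm at most $Cc$. Its operator is a convolution followed by a multiplication, so it has norm at most $Cc\theta^s$. The divergences are at most $Cc^2T\theta^{2s+2}=Cc^2\log T$. Fano's lemma gives the lower bound $c_s(\log T/T)^{s/(2s+2)}$ for $f$.

*The identifiability terms.* These matter only for $s<1/2$, which we now assume. We add to a stationary process a nearly independent narrow-band process, built from a wide band of remote innovations.

Let $\psi=v(\cdot-2)/\|v\|_{L^2}$. Let $\vartheta:[2,3]\to[1,3/2]$ be smooth and strictly increasing, with $\vartheta'\le1/2$ and with its first three derivatives bounded uniformly in $T$. Define

$$R(u,\omega)=cT^{-s}\psi(\omega)\exp\big\{iTu(\vartheta(\omega)-\omega)-iT\omega\big\},\qquad2\le\omega\le3.$$

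Extend $R$ by zero to $[0,\pi]$, and by conjugate symmetry to negative frequencies. Since $|R|\le CcT^{-s}$ and $|\nabla R|\le CcT^{1-s}$, its $C^s$ norm is at most one.

By (2.1), the covariance generated by $R$ is exactly

$$\frac1\pi\int_2^3c^2T^{-2s}\psi^2(\omega)\cos\{(t-r)\vartheta(\omega)\}d\omega.$$

It is stationary. On $[0,\pi]$, its spectrum $f_R$ is the density of the image of $c^2T^{-2s}\psi^2d\omega$ under $\vartheta$.

Let $A^\circ$ be either $a_0$ or $a_0+\mathbb I_{|\omega|<1}$. The cross-covariance between $R$ at time $t$ and $A^\circ$ at time $r$ is

$$\frac{a_0}\pi\,\mathrm{Re}\int_2^3cT^{-s}\psi(\omega)e^{i\{t\vartheta(\omega)-(T+r)\omega\}}d\omega.$$

The derivative of the phase is at most $-T/2$, and its next two derivatives are $O(T)$. Two integrations by parts bound the integral by $CT^{-2}$. Thus the transfer functions

$$A=A^\circ+R,\qquad A'=\{(A^\circ)^2+f_R\}^{1/2}$$

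satisfy $\|\Sigma_A-\Sigma_{A'}\|_2\le C/T$. In both choices below, $a_0\le A'\le a_0+1$. Hence both covariance matrices have eigenvalues in $[1,M^2]$, and $\mathrm{KL}\to0$ by the first inequality in (B.10).

For the edges, take

$$A^\circ=a_0+\mathbb I_{|\omega|<1},\qquad\varepsilon=\frac{c^2T^{-2s}}{2a_0+1},\qquad\vartheta(\omega)=1+\varepsilon\int_2^\omega\psi^2.$$

Then $f_R=(2a_0+1)\mathbb I_{1<|\omega|<1+\varepsilon}$, so $A'=a_0+\mathbb I_{|\omega|<1+\varepsilon}$. Both $A$ and $A'$ belong to $\mathcal A(s,\gamma)$, and their edges are $\pm1$ and $\pm(1+\varepsilon)$. Le Cam's lemma gives the lower bound $c_sT^{-2s}$.

For the spectrum, take $A^\circ=a_0$, $\theta=T^{-2s/(s+1)}$ and $\vartheta(\omega)=1+\theta\omega$. Then $f_R(\omega)=c^2\theta^s\psi^2((|\omega|-1)/\theta)$. Both $A$ and $A'$ belong to $\mathcal A(s)$ and have no edges. At $\omega=1+5\theta/2$, their spectra differ by a fixed multiple of $\theta^s=T^{-2s^2/(s+1)}$. Le Cam's lemma gives a lower bound of this order.

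For each loss, the larger of the two lower bounds has the order stated in (1.2). $\square$

**B.8. Proof of Corollary 1.** The set excluded in Theorem 2 has area at most $C_s\varepsilon_T(s,\gamma)$, and $|\tilde f-f|\le M^2$. This gives the upper bound.

For the lower bound, first take $A^g$ with

$$g=1+c\ell^\gamma\sum_{l<\lfloor1/\ell\rfloor}\iota_l\,v(u/\ell-l),\qquad\iota_l\in\{0,1\},\qquad\ell=T^{-1/(\gamma+1)}.$$

By (B.10), neighboring hypotheses have divergence at most $Cc$. Their spectra are at squared $L^2$ distance of order $\ell^{\gamma+1}$, and different coordinates act on disjoint sets. Assouad's lemma gives a risk of order at least $\ell^\gamma$.

Next, take $\theta=T^{-1/(2s+2)}$ and

$$A=a_0+c\theta^s\sum_{l,n<\lfloor1/\theta\rfloor}\iota_{ln}\,v(u/\theta-l)\,v\big((|\omega|-1)/\theta-n\big).$$

The operator of the perturbation consists of at most $1/\theta$ disjoint blocks of rows, each of norm at most $Cc\theta^s$. Its norm is therefore at most $Cc\theta^{s-1/2}\le1$, and (B.10) applies. Neighbors have divergence at most $Cc^2$ and squared distance of order $\theta^{2s+2}$. Assouad's lemma gives a risk of order at least $\theta^{2s}=T^{-s/(s+1)}$. $\square$

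## REFERENCES

Barbarossa, S. (1995). Analysis of multicomponent LFM signals by a combined Wigner–Hough transform. *IEEE Trans. Signal Process.* **43** 1511–1515.

Borwein, P. and Erdélyi, T. (1995). *Polynomials and Polynomial Inequalities*. Springer, New York.

Casini, A. and Perron, P. (2021). Change-point analysis of time series with evolutionary spectra. arXiv:2106.02031.

Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* **25** 1–37.

Donoho, D. L. (1999). Wedgelets: Nearly minimax estimation of edges. *Ann. Statist.* **27** 859–897.

Donoho, D. L., Mallat, S. and von Sachs, R. (1998). Estimating covariances of locally stationary processes: Rates of convergence of best basis methods. Technical report, Stanford Univ.

Gelb, A. and Tadmor, E. (1999). Detection of edges in spectral data. *Appl. Comput. Harmon. Anal.* **7** 101–135.

Grafakos, L. (2014). *Modern Fourier Analysis*, 3rd ed. Springer, New York.

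Korostelev, A. P. and Tsybakov, A. B. (1993). *Minimax Theory of Image Reconstruction*. Springer, New York.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

Nason, G. P., von Sachs, R. and Kroisandt, G. (2000). Wavelet processes and adaptive estimation of the evolutionary wavelet spectrum. *J. Roy. Statist. Soc. Ser. B* **62** 271–292.

Neumann, M. H. and von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. *Ann. Statist.* **25** 38–76.

Priestley, M. B. (1965). Evolutionary spectra and non-stationary processes. *J. Roy. Statist. Soc. Ser. B* **27** 204–237.

Rihaczek, A. W. (1968). Signal energy distribution in time and frequency. *IEEE Trans. Inform. Theory* **14** 369–374.

Romero, J. L. and Speckbacher, M. (2022). Estimation of binary time-frequency masks from ambient noise. arXiv:2205.10205.

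Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18**, no. 82.

Stein, E. M. and Wainger, S. (2001). Oscillatory integrals related to Carleson's theorem. *Math. Res. Lett.* **8** 789–800.

Taniguchi, M. (2008). Non-regular estimation theory for piecewise continuous spectral densities. *Stochastic Process. Appl.* **118** 153–170.

Titchmarsh, E. C. (1986). *The Theory of the Riemann Zeta-Function*, 2nd ed. Oxford Univ. Press.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

Van Bellegem, S. and von Sachs, R. (2008). Locally adaptive estimation of evolutionary wavelet spectra. *Ann. Statist.* **36** 1879–1924.

van Delft, A. and Eichler, M. (2019). Data-adaptive estimation of time-varying spectral densities. *J. Comput. Graph. Statist.* **28** 244–255.
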